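\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\BB}{{\mathbb B}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bT}{{\bf T}}

\begin{document}

\title[Operator models and products of unitaries]
{Operator models on noncommutative varieties and products of unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popescu showed that a completely non-coisometric $n$-tuple in a
noncommutative variety $\cV_{f,J}(\cH)$ has an operator model built from its
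constrained characteristic function, and that this function is a complete
unitary invariant. We give a short, self-contained proof, for every $f$ with
the model property and every proper WOT-closed two-sided ideal $J$. The
metric identities are read off from a finite product of copies of one unitary
matrix. The model and the classification are then two applications of one
elementary lemma. No functional calculus theorem, von Neumann inequality, or
theory of isometric dilations is needed. For $J=\{0\}$ we also obtain the
explicit form of the model, without the boundedness hypothesis previously
imposed on $f$.
\end{abstract}

\maketitle

\section*{Introduction}

This note concerns the extension of the Sz.-Nagy--Foia\c s model theory
\cite{SzF} from the operator unit ball
$$
\{(X_1,\ldots,X_n)\in B(\cH)^n:\ X_1X_1^*+\cdots+X_nX_n^*\le I\}
$$
to noncommutative domains $\BB_f(\cH)$ and their subvarieties
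$\cV_{f,J}(\cH)$. Popescu carried out this extension in \cite{Po-I},
\cite{Po-II}, after treating row contractions in \cite{Po-charact} and their
varieties in \cite{Po-var}, \cite{Po-var2}. The main result of \cite{Po-II},
Theorems 4.3 and 4.5 there, says that a completely non-coisometric (c.n.c.)
tuple $T\in\cV_{f,J}(\cH)$ can be rebuilt from its constrained characteristic
function $\Theta_{f,T,J}$, and that this function classifies $T$ up to
unitary equivalence. Our purpose is to prove this result, under the same
hypotheses, by elementary Hilbert space arguments.

The closest earlier proofs are those of \cite{Po-II} and, for the ball,
\cite{Po-var2}. They have three stages. First, the factorization
$I-\Theta\Theta^*=KK^*$ through the Poisson kernel $K$ is imported from
\cite{Po-I} or \cite{Po-var}. Next, the constraints are transferred to $K$ by
means of the $F_n^\infty$-functional calculus \cite{Po-funct} and the
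noncommutative von Neumann inequality. Finally, the model is constructed, and
two tuples are compared by mapping one model onto the other. Commuting row
contractions are treated with reproducing kernels in \cite{BES}, and other
varieties in \cite{HWW}. For row contractions without constraints there is
also a de Branges--Rovnyak model, due to Martin and Sampat \cite{MS}; see also
\cite{BBF}. We shorten each of the three stages, and quote no theorem from
these papers.

Section 1 fixes the definitions. In Section 2 we apply the unitary matrix
$$
\begin{bmatrix} f(T)^*&\Delta_{f,T^*}\\ \Delta_{f,T}&-f(T)\end{bmatrix}
$$
once at each word of length less than $m$. The product is unitary, and this
fact alone gives the boundedness of $K$ and $\Theta$, the factorization, and
the formula for $\|Kh\|$. There is no resolvent identity to verify. The
constraints then pass to $K$ because $K^*$ is continuous and sends a power
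series to its value at $T$.

In Section 3 we prove the main result. A one-to-one operator $K$ is determined
by $KK^*$ up to a unitary factor on the right. Comparing $K$ with a coordinate
projection gives the model, and comparing it with the Poisson kernel of a
second tuple gives the classification. In particular, the classification does
not pass through the model.

Section 4, which is not needed for the main result, treats $J=\{0\}$. We
recover Theorems 2.3 and 2.4 of \cite{Po-II} for all $f$ with the model
property, rather than for the subclass $\cM^b$ considered there. The dilation
and commutant lifting theorems of \cite{Po-II} are not discussed.

The tools are classical, and our contribution is to show that so few of them
suffice. The matrix above is the Julia--Halmos unitary \cite{Ha}. The
recursion in Section 2 is a conservative linear system on the free semigroup,
and its energy balance is standard \cite{BV}, \cite{BBF}, \cite{BtH}. The
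coisometry statement in Lemma \ref{product} is known: besides \cite{Po-var},
see \cite[Proposition 3.2]{BBF} for a proof by formal kernel computations, and
\cite[Theorem 1.3]{tH} for $n=1$. Lemma \ref{unique} is a case of Douglas'
lemma \cite{Do}, and the unitary that it gives in Theorem \ref{model} is the
one found in \cite{Po-var2}, \cite{Po-II}.

\section{Formal power series, noncommutative varieties, and characteristic
functions}

We collect here the definitions from \cite[Sections 1, 2 and 4]{Po-II}, in the
form in which they will be used.

Let $\FF_n^+$ be the set of words in the letters $g_1,\ldots,g_n$, with empty
word $g_0$ and length $|\alpha|$. For an $n$-tuple $X$ and
$\alpha=g_{i_1}\cdots g_{i_k}$ we write $X_\alpha=X_{i_1}\cdots X_{i_k}$, and
$X_{g_0}=I$. Throughout, $f=(f_1,\ldots,f_n)$ is an $n$-tuple of formal power
series in $Z_1,\ldots,Z_n$ with the \emph{model property}. The only part of
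that definition which we need is the following. The products $f_\alpha$ form
an orthonormal basis of a Hilbert space $\HH^2(f)$, each indeterminate
$Z_i=\sum_\alpha a^{(i)}_\alpha f_\alpha$ belongs to this space, and left
multiplication by $Z_i$ is a bounded operator $M_{Z_i}$ on it. The Hardy
algebra $H^\infty(\BB_f)$ is the unital WOT-closed algebra generated by
$M_{Z_1},\ldots,M_{Z_n}$.

The right multiplications $\Lambda_jf_\alpha=f_{\alpha g_j}$ commute with each
$M_{Z_i}$, hence with each $\psi\in H^\infty(\BB_f)$. So, if
$\psi1=\sum_\alpha c_\alpha f_\alpha$, then
$\psi f_\beta=\sum_\alpha c_\alpha f_{\alpha\beta}$. We identify a vector
$\sum_\alpha f_\alpha\otimes u_\alpha\in\HH^2(f)\otimes\cE$ with its family of
coefficients $u=(u_\alpha)$. Thus
\begin{equation}\label{left}
((\psi\otimes I)u)_\alpha=\sum_{\beta\gamma=\alpha}c_\beta u_\gamma .
\end{equation}

A tuple $T\in B(\cH)^n$ belongs to the domain $\BB_f(\cH)$ if the operators
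$A_i:=f_i(T)$ are defined, the row
$A=[A_1\ \cdots\ A_n]:\cH^{(n)}\to\cH$ is a contraction, and
$T_i=\sum_k\sum_{|\alpha|=k}a^{(i)}_\alpha A_\alpha$. All these series are
summed strongly, either in the ordinary sense or in the sense of Abel. The
numbers $\sum_{|\alpha|=m}\|A_\alpha^*h\|^2$, $m\ge0$, form a nonincreasing
sequence. The tuple $T$ is \emph{c.n.c.} if this sequence is constant only for
$h=0$, and \emph{pure} if it tends to $0$ for all $h$. For $\psi$ as above,
put
\begin{equation}\label{eval}
\psi(T):=\text{\rm SOT-}\lim_{r\to1}\sum_{k=0}^\infty r^k
\sum_{|\alpha|=k}c_\alpha A_\alpha
\end{equation}
whenever the limit exists. (For $r<1$ the series converges in norm, since the
inner sums have norm at most $\|\psi1\|$.) By Abel's theorem, a convergent
series has the same Abel sum. Hence $M_{Z_i}(T)=T_i$ for every
$T\in\BB_f(\cH)$.

Let $J\ne H^\infty(\BB_f)$ be a WOT-closed two-sided ideal. The variety
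$\cV^{cnc}_{f,J}(\cH)$ consists of the c.n.c. tuples $T\in\BB_f(\cH)$ with
$\psi(T)=0$ for all $\psi\in J$. Set
$$
\cM:=\overline{\rm span}\,J\HH^2(f),\qquad \cN:=\HH^2(f)\ominus\cM,\qquad
B_i:=P_\cN M_{Z_i}|_\cN,\qquad W_j:=P_\cN\Lambda_j|_\cN .
$$
The space $\cM$ is invariant under $M_{Z_i}$, as $J$ is an ideal, and under
$\Lambda_j$, which commutes with $J$. Therefore
\begin{equation}\label{coinv}
B_i^*=M_{Z_i}^*|_\cN,\qquad W_jP_\cN=P_\cN\Lambda_j .
\end{equation}

We abbreviate the defect operators $\Delta_{f,T}$, $\Delta_{f,T^*}$ and their
defect spaces to
$$
\Delta:=(I-AA^*)^{1/2},\quad \Delta_*:=(I-A^*A)^{1/2},\quad
\cD:=\overline{\Delta\cH},\quad \cD_*:=\overline{\Delta_*\cH^{(n)}} .
$$
Since $A(I-A^*A)=(I-AA^*)A$, we have $A\Delta_*=\Delta A$, and so
$A\cD_*\subseteq\cD$ and $A^*\cD\subseteq\cD_*$. The \emph{constrained
characteristic function} $\Theta_{f,T,J}:\cN\otimes\cD_*\to\cN\otimes\cD$ is
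given by the formal series
$$
-I\otimes A+(I\otimes\Delta)\Big(I-\sum_{i=1}^nW_i\otimes A_i^*\Big)^{-1}
[W_1\otimes I\ \cdots\ W_n\otimes I](I\otimes\Delta_*)
=\sum_{\gamma\in\FF_n^+}W^\gamma\otimes\theta_\gamma .
$$
Here $W^\gamma:=W_{i_k}\cdots W_{i_1}$ for $\gamma=g_{i_1}\cdots g_{i_k}$,
and, with $E_j:\cH^{(n)}\to\cH$ denoting the $j$th coordinate,
$$
\theta_{g_0}:=-A|_{\cD_*},\qquad
\theta_{g_j\gamma}:=\Delta A_\gamma^*E_j\Delta_*|_{\cD_*} .
$$
In other words, $\Theta_{f,T,J}$ is the bounded operator that acts as this
series does on the vectors $P_\cN f_\beta\otimes d$, which span a dense
subspace. Its existence is proved again below. The functions $\Theta_{f,T,J}$
and $\Theta_{f,T',J}$ \emph{coincide} if
$(I\otimes\tau)\Theta_{f,T,J}=\Theta_{f,T',J}(I\otimes\tau_*)$ for some
unitaries $\tau:\cD\to\cD'$ and $\tau_*:\cD_*\to\cD_*'$, where primes refer
to $T'$.

\section{Poisson kernels and products of unitaries}

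This section establishes the relations between a tuple, its Poisson kernel,
and its characteristic function. Fix $T\in\BB_f(\cH)$. For $h\in\cH$ and
$u\in\HH^2(f)\otimes\cD_*$, define two families of vectors in $\cD$ by
\begin{equation}\label{KTheta}
(Kh)_\alpha:=\Delta A_\alpha^*h,\qquad
(\Theta u)_\alpha:=\sum_{\beta\gamma=\alpha}\theta_\gamma u_\beta .
\end{equation}
These formulas describe the Poisson kernel and the unconstrained
characteristic function of $T$.

\begin{lemma}\label{product}
The maps $K$ and $\Theta$ are contractions into $\HH^2(f)\otimes\cD$, and
$$
KK^*+\Theta\Theta^*=I .
$$
Moreover, $K$ is one-to-one if and only if $T$ is c.n.c., and isometric if and
only if $T$ is pure.
\end{lemma}

\begin{proof}
The operator
$$
U:=\begin{bmatrix}A^*&\Delta_*\\ \Delta&-A\end{bmatrix}:
\cH\oplus\cD_*\to\cH^{(n)}\oplus\cD
$$
is unitary: the relation $A\Delta_*=\Delta A$ gives $U^*U=I$ and $UU^*=I$.
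Given $h$ and $u$, define $x_\alpha\in\cH$ and $y_\alpha\in\cD$ recursively by
$$
x_{g_0}:=h,\qquad
(x_{\alpha g_1},\ldots,x_{\alpha g_n})\oplus y_\alpha:=U(x_\alpha\oplus u_\alpha).
$$
That is, $x_{\alpha g_j}=A_j^*x_\alpha+E_j\Delta_*u_\alpha$ and
$y_\alpha=\Delta x_\alpha-Au_\alpha$. By induction on $|\alpha|$,
\begin{equation}\label{state}
x_\alpha=A_\alpha^*h+\sum_{\beta g_j\gamma=\alpha}A_\gamma^*E_j\Delta_*u_\beta,
\qquad\text{and hence}\qquad y=Kh+\Theta u .
\end{equation}
For each $m$, the map
$$
U_m:\big(h,\ (u_\alpha)_{|\alpha|<m}\big)\longmapsto
\big((x_\alpha)_{|\alpha|=m},\ (y_\alpha)_{|\alpha|<m}\big)
$$
is unitary. Indeed, $U_0=I$, and $U_{m+1}$ is $U_m\oplus I$ followed by one
copy of $U$ on each pair $x_\alpha\oplus u_\alpha$ with $|\alpha|=m$. In
particular,
\begin{equation}\label{energy}
\|h\|^2+\sum_{|\alpha|<m}\|u_\alpha\|^2
=\sum_{|\alpha|=m}\|x_\alpha\|^2+\sum_{|\alpha|<m}\|y_\alpha\|^2 ,
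\end{equation}
so $V:=[K\ \ \Theta]$ is a contraction into $\HH^2(f)\otimes\cD$.

Let $Q_m$ be the projection onto the coefficients with $|\alpha|<m$. As a map
onto the range of $Q_m$, the operator $Q_mV$ is a product of three
coisometries: discard the $u_\alpha$ with $|\alpha|\ge m$, apply $U_m$, and
discard the $x_\alpha$. Hence $Q_mVV^*Q_m=Q_m$ for all $m$, which means that
$VV^*=I$.

Finally, \eqref{energy} with $u=0$ gives
$\|Kh\|^2=\|h\|^2-\lim_m\sum_{|\alpha|=m}\|A_\alpha^*h\|^2$. The last two
assertions follow.
\end{proof}

\begin{lemma}\label{value}
If $\psi\in H^\infty(\BB_f)$ and $\psi(T)$ exists, then
$K^*(\psi\otimes I)=\psi(T)K^*$.
\end{lemma}

\begin{proof}
By \eqref{KTheta}, $K^*(f_\beta\otimes d)=A_\beta\Delta d$ for $d\in\cD$. As
$K^*$ is continuous,
$$
K^*(\psi f_\beta\otimes d)=\sum_{k=0}^\infty\sum_{|\alpha|=k}
c_\alpha A_\alpha\,(A_\beta\Delta d),
$$
and the series converges in $\cH$. Its sum equals its Abel sum, which by
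\eqref{eval} is $\psi(T)K^*(f_\beta\otimes d)$.
\end{proof}

\begin{proposition}\label{constrained}
Let $T\in\cV^{cnc}_{f,J}(\cH)$. Then $\Theta_J:=\Theta_{f,T,J}$ is the
compression of $\Theta$ to $\cN\otimes\cD_*$ and $\cN\otimes\cD$, and $K$
takes its values in $\cN\otimes\cD$. Regarded as an operator into that space,
$K$ is one-to-one and satisfies
\begin{equation}\label{two}
KK^*=I-\Theta_J\Theta_J^*,\qquad KT_i^*=(B_i^*\otimes I)K,\quad i=1,\ldots,n.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{value}, applied to $\psi\in J$, shows that $K^*$ vanishes on
$\cM\otimes\cD$. Thus $K\cH\subseteq\cN\otimes\cD$. Applied to $\psi=M_{Z_i}$,
it gives the second relation in \eqref{two}, in view of \eqref{coinv}.

For $\psi\in H^\infty(\BB_f)$ we have
$\Theta(\psi\otimes I)=(\psi\otimes I)\Theta$, because by \eqref{left} and
\eqref{KTheta} both sides send $u$ to the family
$\big(\sum_{\beta\delta\gamma=\alpha}c_\beta\theta_\gamma u_\delta\big)_\alpha$.
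Taking $\psi\in J$, we see that $\Theta$ maps $\cM\otimes\cD_*$ into
$\cM\otimes\cD$. Hence, by \eqref{coinv},
$$
(P_\cN\otimes I)\Theta(P_\cN f_\beta\otimes d)
=(P_\cN\otimes I)\sum_\gamma f_{\beta\gamma}\otimes\theta_\gamma d
=\sum_\gamma W^\gamma P_\cN f_\beta\otimes\theta_\gamma d .
$$
So the compression of $\Theta$ is $\Theta_J$, and
$\Theta_J^*=\Theta^*|_{\cN\otimes\cD}$. The first relation in \eqref{two} is
now the compression to $\cN\otimes\cD$ of the identity in Lemma \ref{product}.
That lemma also shows that $K$ is one-to-one.
\end{proof}

\section{Operator models and unitary invariants for $\cV^{cnc}_{f,J}(\cH)$}

We now show that the relations \eqref{two} determine $T$. Both theorems of
this section are instances of the following observation.

\begin{lemma}\label{unique}
Let $K:\cH\to\cE$ and $L:\cH'\to\cE$ be one-to-one bounded operators with
$KK^*=LL^*$. Then $L=K\Gamma^*$ for a unitary $\Gamma:\cH\to\cH'$. If
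$X\in B(\cH)$ and $R\in B(\cE)$ satisfy $KX=RK$, then $\Gamma X\Gamma^*$ is
the only operator $Y$ on $\cH'$ with $LY=RL$.
\end{lemma}

\begin{proof}
The operators $K^*$ and $L^*$ have dense ranges, and $\|K^*y\|=\|L^*y\|$. So
$\Gamma K^*y:=L^*y$ defines a unitary, and $L=K\Gamma^*$. Then
$L\Gamma X\Gamma^*=KX\Gamma^*=RL$, and $Y$ is unique since $L$ is one-to-one.
\end{proof}

The model theorem is \cite[Theorem 4.3]{Po-II}.

\begin{theorem}\label{model}
Let $f$ have the model property, let $J\ne H^\infty(\BB_f)$ be a WOT-closed
two-sided ideal, and let $T\in\cV^{cnc}_{f,J}(\cH)$. Put
$\Theta_J:=\Theta_{f,T,J}$, $\Delta_{\Theta_J}:=(I-\Theta_J^*\Theta_J)^{1/2}$,
and
$$
\bH:=\Big[(\cN\otimes\cD)\oplus\overline{\Delta_{\Theta_J}(\cN\otimes\cD_*)}\Big]
\ominus\{\Theta_Ju\oplus\Delta_{\Theta_J}u:\ u\in\cN\otimes\cD_*\}.
$$
Let $\Pi:\bH\to\cN\otimes\cD$ be the first coordinate map.
\begin{enumerate}
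\item[(i)] $\Pi$ is one-to-one, and there are unique operators $\bT_i$ on
$\bH$ such that
$$
\Pi\,\bT_i^*=(B_i^*\otimes I)\,\Pi,\qquad i=1,\ldots,n .
$$
\item[(ii)] The tuple $\bT=(\bT_1,\ldots,\bT_n)$ belongs to
$\cV^{cnc}_{f,J}(\bH)$ and is unitarily equivalent to $T$.
\item[(iii)] $T$ is pure if and only if $\Theta_J$ is a partial isometry. When
this holds,
$$
\bH=(\cN\otimes\cD)\ominus\Theta_J(\cN\otimes\cD_*),\qquad
\bT_i=P_\bH(B_i\otimes I)|_\bH .
$$
\end{enumerate}
\end{theorem}

\begin{proof}
The map $\Phi u:=\Theta_Ju\oplus\Delta_{\Theta_J}u$ is an isometry, and
$P_\bH=I-\Phi\Phi^*$. The operator $\Pi\Pi^*$ is the upper left entry of this
projection, so
$$
\Pi\Pi^*=I-\Theta_J\Theta_J^*=KK^* .
$$
If $0\oplus v\in\bH$, then $v$ is orthogonal to the range of
$\Delta_{\Theta_J}$ and lies in its closure, so $v=0$. Thus $\Pi$ is
one-to-one. Lemma \ref{unique}, with $L=\Pi$, $X=T_i^*$ and
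$R=B_i^*\otimes I$, now gives (i), with $\bT_i=\Gamma T_i\Gamma^*$. This also
gives (ii), since the conditions defining the variety are preserved by unitary
equivalence.

By \eqref{two}, $\Theta_J$ is a partial isometry exactly when $KK^*$ is a
projection. As $K$ is one-to-one, this means that $K$ is an isometry, that is,
$T$ is pure. In that case $\Pi=K\Gamma^*$ is an isometry, so every vector of
$\bH$ has second coordinate $0$. Hence $\bH=\{y\oplus0:\ \Theta_J^*y=0\}$ and
$\Pi$ is an inclusion, and (i) becomes $\bT_i^*=(B_i^*\otimes I)|_\bH$.
\end{proof}

The classification theorem is \cite[Theorem 4.5]{Po-II}.

\begin{theorem}\label{invariant}
Let $f$ have the model property and let $J\ne H^\infty(\BB_f)$ be a WOT-closed
two-sided ideal. Two tuples $T\in\cV^{cnc}_{f,J}(\cH)$ and
$T'\in\cV^{cnc}_{f,J}(\cH')$ are unitarily equivalent if and only if
$\Theta_{f,T,J}$ and $\Theta_{f,T',J}$ coincide.
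\end{theorem}

\begin{proof}
A unitary $\Omega$ with $\Omega T_i=T_i'\Omega$ satisfies
$\Omega A_i=A_i'\Omega$, and so intertwines the defect operators. Then
$\tau:=\Omega|_\cD$ and $\tau_*:=\Omega^{(n)}|_{\cD_*}$ are unitaries onto
$\cD'$ and $\cD_*'$, and $\tau\theta_\gamma=\theta_\gamma'\tau_*$ for all
$\gamma$. Thus the two functions coincide.

Conversely, suppose they coincide through $\tau$ and $\tau_*$, and put
$L:=(I\otimes\tau^*)K'$. By Proposition \ref{constrained}, $L$ is one-to-one,
$LL^*=KK^*$, and $LT_i'^*=(B_i^*\otimes I)L$. Lemma \ref{unique} gives
$T_i'=\Gamma T_i\Gamma^*$ for all $i$.
\end{proof}

\section{Explicit models for $n$-tuples in $\BB_f^{cnc}(\cH)$}

We finish with the case $J=\{0\}$, where $\cN=\HH^2(f)$, $B_i=M_{Z_i}$,
$\Theta_J=\Theta$, and the variety is the set $\BB_f^{cnc}(\cH)$ of all c.n.c.
tuples in $\BB_f(\cH)$. Theorem \ref{invariant} then contains
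\cite[Theorem 2.4]{Po-II}. Together with Theorem \ref{model}, the next result
contains \cite[Theorem 2.3]{Po-II}.

\begin{theorem}\label{free}
Let $f$ have the model property, let $T\in\BB_f^{cnc}(\cH)$, and let $\bT$ be
the model of Theorem \ref{model} for $J=\{0\}$. The formula
$D_i\Delta_\Theta u:=\Delta_\Theta(M_{Z_i}\otimes I)u$ defines a bounded
operator on $\overline{\Delta_\Theta(\HH^2(f)\otimes\cD_*)}$, and
$$
\bT_i^*=\big[(M_{Z_i}^*\otimes I)\oplus D_i^*\big]\big|_\bH,\qquad i=1,\ldots,n.
$$
Moreover, $T$ is pure if and only if $\Theta$ is an isometry.
\end{theorem}

\begin{proof}
Write $x(u)$ for the family $(x_\alpha)$ in \eqref{state} with $h=0$, and
$Q_mx(u)$ for its part with $|\alpha|<m$. Letting $m\to\infty$ in
\eqref{energy} and then taking Ces\`aro means, we get
\begin{equation}\label{defect}
\|\Delta_\Theta u\|^2=\lim_{m\to\infty}\sum_{|\alpha|=m}\|x_\alpha(u)\|^2
=\lim_{m\to\infty}\frac1m\|Q_mx(u)\|^2 .
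\end{equation}
Let $\psi=M_{Z_i}$. The map $u\mapsto x(u)$ has the same form as $\Theta$ in
\eqref{KTheta}, so it too commutes with the convolution \eqref{left}. Thus
$Q_mx((\psi\otimes I)u)=Q_m(\psi\otimes I)Q_mx(u)$, and \eqref{defect} gives
$$
\|\Delta_\Theta(\psi\otimes I)u\|\le\|\psi\|\,\|\Delta_\Theta u\| .
$$
So $D_i$ is well defined and bounded. The operator
$V_i:=(M_{Z_i}\otimes I)\oplus D_i$ satisfies
$V_i\Phi=\Phi(M_{Z_i}\otimes I)$, whence $V_i^*\bH\subseteq\bH$. Since
$\Pi V_i^*|_\bH=(M_{Z_i}^*\otimes I)\Pi$, the uniqueness in Theorem
\ref{model}(i) shows that $\bT_i^*=V_i^*|_\bH$.

If $\Theta$ is an isometry, then $T$ is pure by Theorem \ref{model}(iii).
Conversely, let $T$ be pure and suppose that $u_\alpha=0$ for $|\alpha|\ge k$.
Then $x_{\beta\gamma}(u)=A_\gamma^*x_\beta(u)$ whenever $|\beta|=k$, so the
first limit in \eqref{defect} is $0$. Such vectors $u$ are dense, and
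therefore $\Delta_\Theta=0$.
\end{proof}

In \cite{Po-II} the boundedness of $D_i$ is derived from the identity
$M_{Z_i}^*M_{Z_i}=\|Z_i\|^2I$, which does not hold in general. For
$f=(Z_1,\,Z_2-Z_1-Z_1^2)$ we have $Z_2=f_2+f_1+f_1^2$, so
$\langle M_{Z_2}1,M_{Z_2}f_1\rangle=1$ although $1\perp f_1$. The argument
based on \eqref{defect} replaces that step.

\end{document}
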